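\documentclass[letterpaper,11pt]{article}

\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\MRG}{\mathrm{MRG}_{\mathrm{ns}}(2,2)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\down}[1]{\lfloor #1\rfloor_\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\begin{document}

\title{A short proof that competing teams of no-signaling provers\\ characterize PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gutoski proved that $\cls{PSPACE}$ is exactly the class of problems with two-turn interactive proofs in which one pair of no-signaling provers argues for acceptance and a second pair argues for rejection.
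This paper gives a short, elementary proof of his upper bound, for every inverse-polynomial gap between completeness and soundness.

We let the teams play each other repeatedly.
Both follow the same multiplicative update rule, and each is charged an explicit penalty for its own signaling.
The average penalized payoff approximates the value of the game and can be computed by a recursion of polynomial depth.
The proof needs no best-response oracle, auxiliary optimization problem, min-max theorem, or simulation of parallel algorithms.
\end{abstract}

\section{Introduction}

In an interactive proof, a randomized polynomial-time verifier questions an untrusted prover in order to decide whether to accept an input.
One prover yields the class $\cls{PSPACE}$ \cite{LFKN92,Sha92}, and several provers who cannot communicate yield $\cls{NEXP}$ \cite{BFL91}.
Two further variants lead back to $\cls{PSPACE}$ when the conversation is limited to \emph{two turns}, one for questions and one for answers.

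\subsubsection*{No-signaling provers and competing provers}

A pair of \emph{no-signaling} provers may correlate their answers in any way, provided that the distribution of each prover's answer is unaffected by the other's question.
Ito, Kobayashi, and Matsumoto \cite{IKM09} showed that a two-turn protocol for $\cls{PSPACE}$ due to Cai, Condon, and Lipton \cite{CCL94} withstands such provers.
Ito \cite{Ito10} obtained the matching upper bound from Young's parallel algorithm for mixed packing and covering \cite{You01}.

Two \emph{competing} provers have opposite goals: one wants the verifier to accept and the other wants it to reject.
Feige and Kilian \cite{FK97} showed that the two-turn version of this model also characterizes $\cls{PSPACE}$.

\subsubsection*{Competing teams, our result}

Gutoski \cite{Gut13} combined the two models by replacing each competing prover with a team of two no-signaling provers.
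He called the resulting two-turn class $\MRG$ and proved the following theorem, which implies both of the upper bounds just mentioned.

\begin{theorem}[Gutoski]
\label{thm:main}
$\MRG=\cls{PSPACE}$.
\end{theorem}

The containment $\cls{PSPACE}\subseteq\MRG$ is immediate from \cite{IKM09}, so the substance of the theorem is the opposite containment.
Our contribution is a simpler proof of that containment, in which no outside theorem is used.

\subsubsection*{Techniques}

The only earlier proof known to us is the original one.
It defines a relaxed min-max problem in which one team supplies two \emph{witness} matrices along with its strategy and the other supplies two \emph{penalty} matrices.
A rounding theorem, built from two lemmas on marginals, shows that the relaxation preserves the value of the game.
The multiplicative weights method is then run for the first team, while the second team's best responses come from an oracle.
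That oracle is implemented by Ito's algorithm or by a nested copy of the whole method, and Borodin's theorem \cite{Bor77} turns the resulting parallel algorithm into a space bound.

We keep the idea of allowing signaling at a price, which comes from \cite{Gut13} and from Gutoski and Wu \cite{GW13}.
The argument is shortened in three ways.
\begin{itemize}
\item
The penalty is one explicit formula in a team's own current strategy.
It compares a prover's answers on two question pairs that look the same to that prover.
There are no witnesses to maintain and no relaxed problem to analyze.
\item
Because each team's penalty involves only that team, both can be updated together in a single loop.
Neither is ever asked for a best response, so the oracle disappears.
\item
Rounding to a no-signaling strategy occurs only in the analysis, where a coupling suffices.
The algorithm itself is a recurrence on short rational numbers, which we evaluate directly in polynomial space.
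\end{itemize}

The tools are not new, although we prove all that we need.
Repairing the marginals of a nearly no-signaling strategy one prover at a time is due to Holenstein \cite[Section 9]{Hol09}, and related tests for signaling appear in \cite{ARV14}.
Up to rounding, our update rule and its analysis are those of the Prod algorithm \cite{CMS07} in the normalization-free form of Gaillard, Stoltz, and van Erven \cite{GSE14}.
Solving a game by letting learning algorithms play it is a classical idea \cite{FS99}, and our loop can be viewed as a variant of mirror descent for saddle points \cite{NY83}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definition of the model}

Fix an input $x$.
A \emph{two-turn verifier} tosses uniform coins $r\in\{0,1\}^n$ and sends a pair of questions $i(r)=(i_0,i_1)$ to \emph{Team Alice} and a pair $j(r)=(j_0,j_1)$ to \emph{Team Bob}, one question per prover.
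The teams return pairs of answers $k=(k_0,k_1)$ and $l=(l_0,l_1)$.
The verifier then outputs a bit $v(r,k,l)$, where $1$ means acceptance.
It runs in polynomial time, so by padding we may take every question and answer to be an $n$-bit string, with $n\geq1$ polynomial in $|x|$.
Each team thus has $4^n$ possible answer pairs.

A \emph{strategy} $A$ for Team Alice assigns to each $i$ a probability distribution $A(\cdot\mid i)$ on answer pairs.
For $b\in\{0,1\}$, let $A_b(\cdot\mid i)$ be the marginal distribution of $k_b$.
The strategy is \emph{no-signaling} if, for both $b$, this marginal depends on $i$ only through $i_b$.
An average of no-signaling strategies is again no-signaling.
The same definitions apply to strategies $B$ for Team Bob.
The probability of acceptance is
\[
 V(A,B)=\E_r\sum_{k,l}A(k\mid i(r))\,B(l\mid j(r))\,v(r,k,l).
\]

A decision problem belongs to $\MRG$ if there are a verifier, thresholds $c=c(x)$ and $s=s(x)$, and a positive integer-valued polynomial $p=p(|x|)$ such that $c-s\geq1/p$ and the following hold.\footnote{As usual, the thresholds are rational numbers that are efficiently computable from $x$. Polynomial space is enough.}
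\begin{description}
\item[Completeness.]
On a yes-instance, some no-signaling $A^\star$ has $V(A^\star,B)\geq c$ for all no-signaling $B$.
\item[Soundness.]
On a no-instance, some no-signaling $B^\star$ has $V(A,B^\star)\leq s$ for all no-signaling $A$.
\end{description}

\subsection{Notation}

Let $\pi$ be the distribution of $i(r)$.
For a strategy $A$ and a real function $f(i,k)$, write
\[
 \inner{A}{f}=\E_{i\sim\pi}\sum_k A(k\mid i)\,f(i,k).
\]
Team Alice's chance of winning against $B$ when it answers $i$ with $k$ is
\[
 V_B(i,k)=\E_r\Big[\sum_l B(l\mid j(r))\,v(r,k,l)\ \Big|\ i(r)=i\Big]\in[0,1],
\]
so that $V(A,B)=\inner{A}{V_B}$.
Here and below, conditioning on an event of probability zero is understood as not conditioning at all.
We write $\down{z}$ for $z$ rounded down to an integer multiple of $\varepsilon$.

Every definition and statement about Team Alice has a counterpart for Team Bob, obtained by exchanging $(i,k,A)$ with $(j,l,B)$ and replacing $v$ by $1-v$.
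We spell out only Team Alice's version.

\section{A penalty for signaling}
\label{sec:penalty}

Write $i'\sim_b i$ to mean that $i'$ is drawn from $\pi$ conditioned on $i'_b=i_b$.
For an arbitrary strategy $A$, define the \emph{penalty} $P_A$ and its expectation $\sigma(A)$ by
\[
 P_A(i,k)=\sum_{b\in\{0,1\}}\ \E_{i'\sim_b i}\ \sgn\big(A_b(k_b\mid i)-A_b(k_b\mid i')\big),
 \qquad
 \sigma(A)=\inner{A}{P_A},
\]
where $\sgn0=0$.
Note that $|P_A(i,k)|\leq2$.
Informally, a prover's answer is charged when the teammate's actual question makes it likelier than a resampled question would, and is credited in the opposite case.
The next lemma says that no-signaling strategies break even under this scheme, while $A$ itself pays at least what it gains from signaling.

\begin{lemma}[Penalty lemma]
\label{lem:penalty}
Let $A$ be any strategy for Team Alice.
\begin{enumerate}
\item\label{it:zero}
Every no-signaling strategy $X$ has $\inner{X}{P_A}=0$.
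\item\label{it:round}
There is a no-signaling strategy $\hat A$ such that $|V(\hat A,B)-V(A,B)|\leq\sigma(A)$ for every strategy $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\sim\pi$ and $i'\sim_b i$, then $i$ and $i'$ are independent and identically distributed given $i_b$.
Swapping them therefore preserves their joint distribution, while it negates the sign in the definition of $P_A$.
Averaging $\inner{X}{P_A}$ with its swapped form gives, for every strategy $X$,
\[
 \inner{X}{P_A}
 =\sum_b\ \E_{i\sim\pi}\ \E_{i'\sim_b i}\ \frac12\sum_{a}
 \big(X_b(a\mid i)-X_b(a\mid i')\big)\,\sgn\big(A_b(a\mid i)-A_b(a\mid i')\big).
\]
If $X$ is no-signaling then every term vanishes, which proves item \ref{it:zero}.
Taking $X=A$ instead gives
\begin{equation}
\label{eq:sigma}
 \sigma(A)=\sum_b\ \E_{i\sim\pi}\ \E_{i'\sim_b i}\ d\big(A_b(\cdot\mid i),\,A_b(\cdot\mid i')\big),
\end{equation}
where $d(\mu,\mu')=\frac12\sum_a|\mu(a)-\mu'(a)|$ is the statistical distance.

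For item \ref{it:round}, recall that a sample $a$ of $\mu$ can be converted into a sample of $\mu'$ by changing it with probability only $d(\mu,\mu')$.
(Keep $a$ with probability $\min\{1,\mu'(a)/\mu(a)\}$, and otherwise redraw it with probabilities proportional to $\max\{\mu'-\mu,0\}$.)
On questions $i$, the strategy $\hat A$ first draws $k$ from $A(\cdot\mid i)$.
Then, for each $b$, it independently draws $i'\sim_b i$ and converts $k_b$ from a sample of $A_b(\cdot\mid i)$ into a sample of $A_b(\cdot\mid i')$.

The resulting marginal $\hat A_b(\cdot\mid i)=\E_{i'\sim_b i}A_b(\cdot\mid i')$ depends only on $i_b$, so $\hat A$ is no-signaling.
By \eqref{eq:sigma} and the union bound, the probability that either answer is changed, when $i\sim\pi$, is at most $\sigma(A)$.
If neither is changed then the verifier's decision is the same.
\end{proof}

\section{A multiplicative weights algorithm for both teams}
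\label{sec:alg}

\subsection{The algorithm}

The algorithm appears in Figure \ref{fig:alg}.
At each step, each team moves probability toward the answers that do better than average against the opponent's current strategy, after deducting the penalty.
The iterates $A^t,B^t$ are allowed to signal.
The rounding in step 2(b) serves only to keep the numbers short.

\begin{figure}[ht]
\hrule
\medskip
The parameter $\varepsilon$ is the reciprocal of an integer that is at least $10$.
\begin{enumerate}
\item
Put $T=2n/\varepsilon^2$ and $A^0(k\mid i)=B^0(l\mid j)=4^{-n}$ for all $i,j,k,l$.
\item
For $t=0,\dots,T-1$:
\begin{enumerate}
\item
Let $u^t=V_{B^t}-P_{A^t}$ and $g^t(i,k)=u^t(i,k)-\sum_{k'}A^t(k'\mid i)\,u^t(i,k')$.
\item
For every $i$, and every $k$ other than the all-zero pair, let
\[
 A^{t+1}(k\mid i)=A^t(k\mid i)\,\big(1+\varepsilon\down{g^t(i,k)}\big).
\]
Give the remaining probability in $A^{t+1}(\cdot\mid i)$ to the all-zero pair.
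\item
Obtain $B^{t+1}$ from $A^t,B^t$ by Team Bob's version of the same rule.
\end{enumerate}
\item
Output $\displaystyle\nu=\frac1T\sum_{t<T}\big(V(A^t,B^t)-\sigma(A^t)+\sigma(B^t)\big)$.
\end{enumerate}
\hrule
\caption{Estimating the value of the game.}
\label{fig:alg}
\end{figure}

\begin{proposition}
\label{prop:alg}
The iterates $A^t,B^t$ of Figure \ref{fig:alg} are strategies.
Moreover, there are no-signaling strategies $\tilde A,\tilde B$ such that, for all no-signaling $A,B$,
\[
 V(A,\tilde B)\leq\nu+27\varepsilon
 \qquad\text{and}\qquad
 V(\tilde A,B)\geq\nu-27\varepsilon.
\]
\end{proposition}

\begin{proof}
Suppose inductively that $A^t,B^t$ are strategies.
Then $u^t$ takes values in $[-2,3]$, so $g^t$ and $\down{g^t}$ take values in $[-5,5]$.
Since $\sum_kA^t(k\mid i)\,g^t(i,k)=0$, the products in step 2(b), taken over \emph{all} $k$, are nonnegative and sum to at most $1$.
Hence $A^{t+1}$ is a strategy (as is $B^{t+1}$, by symmetry), and for every $i,k$,
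\[
 A^{t+1}(k\mid i)\ \geq\ A^t(k\mid i)\,\big(1+\varepsilon\down{g^t(i,k)}\big)
 \ \geq\ A^t(k\mid i)\,\exp\big(\varepsilon g^t(i,k)-26\varepsilon^2\big).
\]
The last step uses $1+z\geq e^{z-z^2}$ for $|z|\leq1/2$, together with $\down{g^t}\geq g^t-\varepsilon$.
Now $A^T(k\mid i)\leq1$, whereas $A^0(k\mid i)=4^{-n}\geq\exp(-\varepsilon^2T)$.
Chaining the inequalities over $t$ and taking logarithms therefore gives
\begin{equation}
\label{eq:regret}
 \frac1T\sum_{t<T}g^t(i,k)\leq27\varepsilon\qquad\text{for all }i,k.
\end{equation}

Let $\hat B^t$ be the no-signaling strategy that Lemma \ref{lem:penalty} associates with $B^t$, and let $\tilde B=\frac1T\sum_{t<T}\hat B^t$.
For any no-signaling $A$, the two items of that lemma give in turn
\begin{align*}
 \inner{A}{g^t}=\inner{A}{u^t}-\inner{A^t}{u^t}
 &=V(A,B^t)-\big(V(A^t,B^t)-\sigma(A^t)\big)\\
 &\geq V(A,\hat B^t)-\big(V(A^t,B^t)-\sigma(A^t)+\sigma(B^t)\big).
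\end{align*}
Averaging over $t$ and applying \eqref{eq:regret} yields $27\varepsilon\geq V(A,\tilde B)-\nu$, which is the first inequality.
Exchanging the teams replaces $V$ by $1-V$ and $\nu$ by $1-\nu$, and so yields the second.
\end{proof}

\subsection{Containment in PSPACE}

\begin{restated}
$\MRG=\cls{PSPACE}$.
\end{restated}

\begin{proof}
Consider a problem in $\MRG$ and an input $x$.
Take $\varepsilon=1/(60p)$, so that $T$ is polynomial in $|x|$ and $c-s\geq60\varepsilon$.
By Proposition \ref{prop:alg},
\begin{align*}
 c&\leq V(A^\star,\tilde B)\leq\nu+27\varepsilon&&\text{on a yes-instance,}\\
 s&\geq V(\tilde A,B^\star)\geq\nu-27\varepsilon&&\text{on a no-instance.}
\end{align*}
It thus suffices to compute $\nu$ to within $\varepsilon$ and compare the result with $(c+s)/2$.

We do not store the tables $A^t,B^t$, but recompute an entry whenever it is needed.
By induction, each entry at step $t$ is an integer multiple of $4^{-n}\varepsilon^{2t}$ in $[0,1]$, and so has polynomially many bits.
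An entry $A^{t+1}(k\mid i)$ is given in terms of entries of $A^t,B^t$ by a fixed formula with a constant number of nested sums, each over coin strings or answers.
Each conditional expectation in this formula is a sum over the coin strings that meet the condition, divided by their number.
Only three such divisors occur, since the formula conditions only on the given $i$, $i_0$, or $i_1$.
The terms of each sum therefore have a common denominator of polynomial length, and the formula can be evaluated exactly in polynomial space, given a subroutine for the entries at step $t$.
The same holds for $B^{t+1}$.
The recursion has depth at most $T$, so every entry is computable in polynomial space.

Finally, $\nu$ is the average over $t<T$ and $r\in\{0,1\}^n$ of
\[
 \sum_{k,l}A^t(k\mid i)\,B^t(l\mid j)\,\big(v(r,k,l)-P_{A^t}(i,k)+P_{B^t}(j,l)\big),
 \qquad i=i(r),\quad j=j(r).
\]
Each of these numbers can be computed exactly in the same way.
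Rounding each down to a multiple of $\varepsilon$ before adding it to a running total gives $\nu$ to within $\varepsilon$.
Hence $\MRG\subseteq\cls{PSPACE}$.

For the reverse containment we quote, as does \cite{Gut13}, the known lower bound for a single team.
Every problem in $\cls{PSPACE}$ has a two-turn, two-prover interactive proof with completeness $1$ and soundness error at most $1/2$ against no-signaling provers \cite[Theorem 1]{IKM09}.
A verifier can run that protocol with Team Alice and ignore Team Bob.
\end{proof}

\section{Limitations of the argument}

Each of the two restrictions in Theorem \ref{thm:main} has a definite role in the proof, and we make no claim about the models obtained by dropping them.
\begin{description}
\item[Two provers per team.]
The coupling in Lemma \ref{lem:penalty} corrects each prover's marginal separately.
With three provers, the no-signaling condition also constrains the joint answers of every pair.
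These pairs overlap, so correcting one can disturb another.
Holden and Kalai \cite{HK20} obtain a $\cls{PSPACE}$ bound for a single team of $O(\sqrt{\log|x|})$ provers when the completeness and soundness errors are negligible.

\item[Two turns.]
Both the penalty and the passage from \eqref{eq:regret} to the value of the game use one fixed distribution $\pi$ on questions.
In a longer interaction the questions may depend on earlier answers, so that their distribution changes with the strategies.
\end{description}

\end{document}
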